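\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\ourcase}[1]{\smallskip\noindent{\bf #1.}~}

\begin{document}

\title{Larger Planar Induced Subgraphs of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deleting at most $m/5.5$ vertices from a graph with $m$ edges suffices to leave a planar graph of treewidth at most three. This improves the bound $m/5.2174$ of Borradaile, Eppstein, and Zhu. The coefficient $2/11$ is also smaller than the coefficient $3/16$ that Joret and Wood showed to be optimal for treewidth two in connected graphs. In addition, we obtain the asymptotically optimal bound $m/6$ for graphs that can be decomposed into edges and triangles with at most three parts at each vertex.
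\end{abstract}

\section{Introduction}

A common way to draw a non-planar graph is to begin with a large planar part of it and insert the rest afterwards. If the rest is to be inserted one vertex at a time, the planar part should be an \emph{induced} subgraph. Finding a largest one is NP-hard, which makes it natural to ask what size can be guaranteed from the numbers $n$ of vertices and $m$ of edges alone.

Borradaile, Eppstein, and Zhu~\cite{BEZ} proved that $n-23m/120$ vertices can always be kept, even if the subgraph is also required to have treewidth at most three. They showed too that cubic graphs of large girth allow no more than $n-m/6+o(m)$. Rossmanith asked whether $n-m/6$ can always be attained (see~\cite{BEZ}). In this paper we lower the coefficient of $m$ to $2/11$. We answer Rossmanith's question for a class of graphs that includes the cubic graphs, but we do not settle it in general.

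\subsection{New results}

Our main result is the first of the following two theorems.

\begin{theorem}\label{thm:main}
In any graph with $n$ vertices and $m$ edges, some set of at least $n-\frac{2m}{11}$ vertices induces a planar graph of treewidth at most~$3$.
\end{theorem}

\begin{theorem}\label{thm:six}
Let $G$ have $n$ vertices and $m$ edges. Suppose that its edges can be partitioned into single edges and triangles so that each vertex lies in at most three parts. Then some set of at least $n-\frac m6$ vertices induces a planar graph of treewidth at most~$3$.
\end{theorem}

By Theorem~\ref{thm:main}, one can keep $7n/11$ vertices of any graph of average degree at most four, and $6n/11$ vertices of any graph of average degree at most five. Theorem~\ref{thm:six} applies, for example, to line graphs of cubic graphs and to 4-regular graphs covered by vertex-disjoint triangles. Its coefficient is best possible because of the cubic examples of~\cite{BEZ}. Unlike~\cite{BEZ}, we do not claim a linear-time algorithm.

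\subsection{Related work}

The closest earlier result is due to Joret and Wood~\cite{JW}. They proved that a connected graph can be reduced to treewidth at most two, and hence made planar, by deleting at most $3(m+1)/16$ vertices. To our knowledge this is the smallest coefficient previously published. It is attained by copies of $K_6$ joined by bridges, so Theorem~\ref{thm:main} would be false with treewidth two, even for connected graphs. Edwards and Farr~\cite{EF08,EF12} gave bounds in terms of the average degree. Table~\ref{tbl:known} collects the bounds of the form $n-cm$.

Our proofs use several established ideas. Alternating vertex deletions with free reductions at vertices of degree at most two is the method of~\cite{BEZ,EF12,JW} and of Scott and Sorkin~\cite{SS}. As in~\cite{BEZ}, the analysis uses weights in the manner of measure and conquer~\cite{FGK}. One of our reductions is the classical $\Delta$--Y transformation, and another is a form of the triangle rule of Arnborg and Proskurowski~\cite{AP}. To these we add a weight function that depends on the neighbors of each vertex (Section~\ref{sec:four}), and a chain of paired deletions that recovers the loss from the first deletion among vertices of degree five (Section~\ref{sec:five}).

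\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
{\small
\begin{tabular}{|c|c|c|c|}
\hline
Vertices kept & Input graph & Induced subgraph & Source\\\hline\hline
$n-m/4$ & triangle-free & forest & \cite{AMT}\\\hline
$n-m/5$ & any & treewidth $\le2$ & \cite{BEZ}\\\hline
$n-23m/120$ & any & planar, treewidth $\le3$ & \cite{BEZ}\\\hline
$n-3(m+1)/16$ & connected & treewidth $\le2$ & \cite{JW}\\\hline
$n-2m/11$ & any & planar, treewidth $\le3$ & Theorem~\ref{thm:main}\\\hline
$n-m/6$ & see the theorem & planar, treewidth $\le3$ & Theorem~\ref{thm:six}\\\hline
$\le n-m/6+o(m)$ & cubic, large girth & planar & \cite{BEZ}\\\hline
\end{tabular}}
\caption{Earlier and new bounds.}
\label{tbl:known}
\end{table}

\section{Preliminaries}

We work with objects slightly more general than graphs. An \emph{instance} consists of a finite set of vertices, a multiset of two-element subsets called \emph{edges}, and a multiset of three-element subsets called \emph{triples}. Its \emph{size} is the total number of vertices, edges, and triples. Two vertices are \emph{adjacent}, or \emph{neighbors}, if they form an edge, and they are \emph{mates} if they lie in a common triple. A \emph{triangle} always consists of three edges. A vertex in $p$ edges and $q$ triples has \emph{type} $(p,q)$ and \emph{degree} $p+q$.

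An instance $G$ determines two multigraphs. In $G^Y$ each triple is replaced by a new vertex adjacent to its three members, and in $G^\Delta$ each triple is replaced by a triangle. The components of $G$ are given by those of $G^\Delta$. We call $G$ \emph{good} if $G^Y$ is planar and $G^\Delta$ has treewidth at most three.

To \emph{delete} a vertex $x$, we remove it and its edges, and turn each triple $\{x,a,b\}$ into an edge $ab$. Let $\tau(G)$ be the least number of deletions that make $G$ good. Theorem~\ref{thm:main} says that $\tau(G)\le 2m/11$ when $G$ is a graph. We use three \emph{reductions}.

\ourcase{Elimination} Let $v$ have degree at most two, and suppose that the set $S$ of its neighbors and mates has at most three members. Remove $v$ and the edges and triples that contain it. If $|S|\ge2$, add $S$ as a new edge or triple.

\ourcase{Simplification} Remove an edge that is contained in another edge or in a triple.

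\ourcase{Marking} Replace the three edges of a triangle by a triple.

\smallskip
Deletions and reductions decrease the size and never increase a degree.

\begin{lemma}\label{lem:safe}
If a reduction turns $G$ into $H$, then $\tau(G)\le\tau(H)$.
\end{lemma}

\begin{proof}
We first show that $G$ is good whenever $H$ is. For an elimination, the edges and triples at $v$ correspond to a part of $G^Y$ that can be drawn in a disk with $S$ on its boundary. A drawing of $H^Y$ has room for such a disk along the new edge or triple, and trivially has room if $|S|\le1$. Also, $G^\Delta$ is, up to parallel edges, a subgraph of the graph formed from $H^\Delta$ by joining $v$ to the clique $S$. This operation keeps the treewidth at most three. For a simplification, the missing edge can be drawn beside the edge or triple that contains it. For a marking, $G^Y$ arises from $H^Y$ by replacing a vertex of degree three with a triangle, which preserves planarity. In the last two cases $G^\Delta$ and $H^\Delta$ agree up to parallel edges.

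Now let $H-X$ be good. In each case $H-X$ either equals $G-X$ or arises from it by a reduction of the same kind. Hence $G-X$ is good.
\end{proof}

Call a vertex \emph{small} if its degree is at most two, \emph{light} if its type is $(3,0)$ or $(2,1)$, and \emph{big} otherwise. A vertex of type $(1,2)$ is a \emph{bowtie}; note that bowties are big. An instance is \emph{tidy} if no elimination or simplification applies. In a tidy instance there are no parallel edges, neighbors are never mates, and all small vertices have type $(0,2)$. In particular, both ends of every edge have degree at least three.

We use the following two weight functions, and write $\nu(G)$ and $\omega(G)$ for their sums over all vertices.
\[
\begin{array}{c|cccccc}
 & (1,1) & (0,2) & \text{other small} & (3,0) & (2,1) & \text{big}\\\hline
\nu & 44 & 88 & 0 & 66 & 88 & 22(p+2q)\\
\omega & 44 & 88 & 0 & 66 & 94 & 24(p+2q)
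\end{array}
\]
An \emph{edge hit} changes a vertex from type $(p,q)$ to $(p-1,q)$, and a \emph{triple hit} changes it to $(p+1,q-1)$. Deleting a vertex of type $(p,q)$ causes $p$ edge hits and $2q$ triple hits. Simplifications and eliminations also change types only through hits, with one exception. If we eliminate a vertex of type $(1,1)$ whose neighbor is not its mate, then that neighbor changes from $(p,q)$ to $(p-1,q+1)$. Marking changes three vertices from $(p,q)$ to $(p-2,q+1)$. The table now gives the following.

\begin{observation}\label{obs:mono}
No hit or reduction increases $\nu$ or $\omega$. Eliminating a vertex of type $(1,1)$ whose neighbor has degree at least three lowers $\nu$ by at least~$22$.
\end{observation}

In each of the following sections we study a counterexample of least size to a bound in which a deletion costs $264$. The \emph{yield} of a sequence of steps is the amount by which it lowers the measure in use. A nonempty sequence of reductions and $d$ deletions is \emph{profitable} if it yields at least $264d$. By Lemma~\ref{lem:safe}, a least counterexample to an upper bound on $264\,\tau$ has no profitable sequence. It is also connected, since our measures add over components.

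\section{Large induced planar graphs in degree three}\label{sec:three}

We now prove Theorem~\ref{thm:six}. Marking the triangles of the given partition produces an instance with maximum degree at most three and $\nu\le44m$. So it is enough to prove the next lemma, which we will use again in Section~\ref{sec:four}.

\begin{lemma}\label{lem:three}
Every instance $G$ of maximum degree at most three has $264\,\tau(G)\le\nu(G)$.
\end{lemma}

\begin{proof}
A least counterexample $G$ is connected, tidy, and triangle-free. Delete a vertex $x$ of type $(p,q)$ that has $j$ light neighbors. The weight of $x$ is $22(p+2q)$, and each of the $p+2q$ hits yields at least $22$. A neighbor of type $(3,0)$ yields $66$. So does a neighbor of type $(2,1)$ if we then eliminate it, because its other neighbor still has degree three. (If one of these eliminations lowers a degree, it yields at least $44+22$, which is as much as we need from all of them.) The total is at least $44(p+2q+j)$, so $p+2q+j\le5$ at every vertex.

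It follows that no vertex has type $(0,3)$, and that the neighbor of a bowtie is a bowtie. A light vertex would then have only light neighbors, giving $p+2q+j=6$. Hence only the types $(0,2)$ and $(1,2)$ occur.

\ourcase{Only type $(0,2)$} Any deletion yields $88+4\cdot44=264$.

\ourcase{Both types} By connectivity, some triple $\{x,v,u\}$ contains a bowtie $x$ and a vertex $v$ of type $(0,2)$. Deleting $x$ yields at least $110+44+4\cdot22=242$. If a second hit yields $44$, the deletion is profitable. Otherwise $v$ is left with type $(1,1)$ and its neighbor $u$ has degree three. Eliminating $v$ then yields the missing $22$.

\ourcase{Only bowties} With $n$ vertices there are $n/2$ edges and $2n/3$ triples, so $6$ divides $n$ and $132$ divides $\nu(G)=110n$. Any deletion yields at least $220$, so $264\,\tau(G)\le\nu(G)+44$. As $132$ also divides $264\,\tau(G)$, we get $264\,\tau(G)\le\nu(G)$.
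\end{proof}

\section{Large induced planar graphs in degree four}\label{sec:four}

In degree four we need a measure that takes neighbors into account. Let
\[g(k)=4\min(k,2).\]
A light vertex with $k$ edges to big vertices has a \emph{discount} of $g(k)$. Define $\mu(G)$ to be $\omega(G)$ minus the sum of all discounts. Throughout this section, yields refer to $\mu$.

\begin{lemma}\label{lem:four}
Every instance $G$ of maximum degree at most four has $264\,\tau(G)\le\mu(G)$.
\end{lemma}

\subsection{Yields of single steps}

We account for hits one at a time, and treat a big vertex that is being deleted as big until its last edge is gone. The yield of a hit on $y$ includes the change in the discount of $y$. If $y$ stops being big, it also includes the loss of discount at the neighbors of $y$, which is at most $4$ per edge. Table~\ref{tbl:hits} gives the resulting lower bounds. It ignores newly created edges, since these can only add to the discounts.

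\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
\hline
Type of $y$ & Edge hit & Triple hit\\\hline\hline
$(0,2)$ & -- & $44$\\
$(1,1)$ & $44$ & $44$\\
$(3,0)$ & $58$ & --\\
$(2,1)$ & $46-4k$ & $28$\\
$(4,0)$ & $30-4j+g(k)$ & --\\
$(3,1)$ & $26-4j+g(k)$ & $24$\\
$(1,2)$ & $32$ & $26-4j+g(k)$\\
other big & $24$ & $24$\\\hline
\end{tabular}
\caption{Lower bounds on the yield of a hit on $y$. Among the edges of $y$ that are neither removed nor created by the hit, $j$ lead to light vertices and $k$ to big vertices. Hits on the remaining small types yield $0$.}
\label{tbl:hits}
\end{table}

Thus an edge hit yields at least $18$ on a big vertex and at least $42$ on a light one. A triple hit on a vertex of degree at least two yields at least $22$.

Next consider eliminating a vertex of type $(1,1)$ with neighbor $u$. If $u$ is also its mate, the yield is at least $44$. Otherwise no remaining vertex changes its degree. The weight of $u$, net of discount, then rises by $24$ if $u$ is big, by at most $30$ if $u$ is light, and by at most $44$ if $u$ is small. So \emph{this elimination yields at least $20$ if $u$ is big and at least $14$ if $u$ is light}. It also follows that no elimination or simplification increases $\mu$.

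To \emph{clear} a light neighbor of a deleted vertex means to hit it and then eliminate it. For type $(3,0)$ this yields at least $58$. For type $(2,1)$ it yields at least $\min(42+20,\,46+14)>58$, provided that the other neighbor has degree at least three.

Finally, the yield of a marking is at least the sum of the following amounts over the three vertices of the triangle:
\begin{itemize}
\item $14$ for type $(3,0)$, and $0$ for type $(3,1)$;
\item $6-g(k)$ for type $(2,1)$ with $k$ big neighbors;
\item $2$ for type $(4,0)$, provided that a neighbor outside the triangle is big.
\end{itemize}

For the rest of the section let $G$ be a least counterexample to Lemma~\ref{lem:four}. It is connected and tidy. We exclude a series of configurations, assuming in each case that the earlier ones are absent.

\subsection{Triangles and triples}

\ourcase{A vertex with $p+2q\ge6$} Since $p+q\le4$, we have $q\ge2$. Deleting the vertex yields at least $144+4\cdot22+2\cdot18=268$. So the only big types are $(4,0)$, $(3,1)$, and $(1,2)$.

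\ourcase{Type $(4,0)$ with four light neighbors} Its deletion yields at least $96+4\cdot42=264$.

\ourcase{A triangle with at least two light vertices} Each of its vertices contributes a nonnegative amount, so marking it is profitable.

\smallskip
From now on, when we delete a big vertex $x$, we can finish by clearing up to two of its light neighbors for $58$ each. Indeed, they are not adjacent. If the other neighbor of one of type $(2,1)$ is also a neighbor of $x$, then it has type $(4,0)$ or $(3,1)$, and keeps degree three.

\ourcase{Type $(4,0)$ with three light neighbors} Its deletion yields at least $96+18+42+2\cdot58=272$.

\ourcase{Type $(1,2)$ or $(3,1)$ with a light neighbor} For a bowtie, deletion yields at least $120+4\cdot22+58=266$. For type $(3,1)$ with at least two light neighbors, it yields at least $120+18+2\cdot22+2\cdot58=298$. With these excluded, Table~\ref{tbl:hits} shows that an edge hit on a big vertex yields at least $26$ if it is the first hit. So for type $(3,1)$ with one light neighbor the yield is at least $120+26+18+2\cdot22+58=266$.

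\ourcase{Type $(4,0)$ with two light neighbors} Deleting such a vertex $x$ is profitable if the hits on its big neighbors $y$ and $y'$ yield $52$ together. Taken first, a hit yields at least $26$ on a vertex of type $(4,0)$ with two light neighbors, $32$ on a bowtie, and at least $34$ on any other big vertex. The bound for the second hit is unchanged unless $y$ and $y'$ are adjacent. In that event neither is a bowtie, and the bound falls by at most $8$.

The only possibility left is that $xyy'$ is a triangle of vertices of type $(4,0)$, each with two light neighbors. We call such a triangle an \emph{island}. An island has no big neighbor outside itself. Let $A$ be the set of vertices of type $(4,0)$ that lie in no island. Each vertex of $A$ has at most one light neighbor.

\ourcase{A triangle that is not an island} Each of its vertices of type $(4,0)$ has a big neighbor outside it. For a vertex of an island this holds because the triangle must contain one of its two light neighbors. The triangle has at most one light vertex, which contributes at least $-2$, and if there is one then the other two vertices have type $(4,0)$. So marking is profitable.

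\ourcase{Type $(3,1)$} Delete such a vertex $x$. Its three neighbors are big and pairwise non-adjacent. Each yields $32$ if it is a bowtie and at least $34$ otherwise. Each mate then yields at least $24$, except that a bowtie adjacent to a neighbor $y$ of $x$ may yield only $22$. Such a vertex $y$ is not a bowtie, so it yields at least $34$. The total is therefore at least $120+3\cdot32+2\cdot24=264$, unless both mates are bowties adjacent to the same $y$. Then the total is at least $262$, and $y$ and the two mates are left as a triangle of light vertices. Marking it yields more than the missing $2$.

\smallskip
We turn to bowties, where it is easier to count all hits together. The neighbor of a bowtie is a bowtie or belongs to $A$, and its mates have type $(0,2)$, $(2,1)$, or $(1,2)$. Each triple hit on a mate lowers $\omega$ by at least $28$, except that the first hit on a bowtie lowers it by $26$. That bowtie gains a discount of $4$ if its neighbor stays big. None of these triple hits destroys a discount present in $G$, since bowties have no light neighbors.

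\ourcase{A bowtie with a mate of type $(0,2)$} Its neighbor yields at least $30-4=26$, so its deletion yields at least $120+26+44+3\cdot26=268$.

\ourcase{Adjacent bowties $x$ and $x'$} Deleting $x$ yields at least $120+32+4\cdot28=264$, unless two of its mates are adjacent bowties $u$ and $u'$. Suppose that one of these, say $u$, is not a mate of $x'$, and delete $u$ and $x'$. An edge hit and a triple hit on $x$ yield $76$, the edge hit on $u'$ yields $32$, and there are seven more triple hits. The total is at least $240+76+32+7\cdot26=530$.

So $u$ and $u'$ are mates of both $x$ and $x'$. There are then distinct triples $\{x,u,r\}$, $\{x,u',r_1\}$, and $\{x',u,r_2\}$, where $r,r_1,r_2\notin\{x,x',u,u'\}$. Delete $x$ and $u$. The vertices $x'$ and $u'$ fall to type $(1,1)$ and yield $76$ each. There are three triple hits on $r,r_1,r_2$. They are followed by an edge hit on $r$, which yields at least $50$ if $r$ was a bowtie and $66-8$ otherwise. So far we have $240+152+78+50=520$. As $r$ lies in at most two triples, one of $r_1,r_2$ differs from $r$ and still has degree three. Eliminating $u'$ or $x'$ accordingly yields $14$ more.

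\ourcase{Any other bowtie} Let $x$ be a bowtie with neighbor $y\in A$. Deleting $x$ yields at least $120+34+4\cdot28=266$, unless some mate $u$ of $x$ is a bowtie adjacent to $y$. If $x$ and $u$ share both of their triples, delete $y$ and eliminate $x$. This yields at least $96+2\cdot32+2\cdot18+88=284$.

Otherwise they share just one triple $\{x,u,r\}$, and we delete $x$ and $u$. Let $j\le1$ be the number of light neighbors of $y$. Then $y$ yields at least $96-4j$. The four triple hits from the unshared triples yield $28$ each, less $2$ for each bowtie among their targets that is adjacent to $y$. There are at most $2-j$ of these, so $y$ and the four hits yield at least $202$. It remains to find $528-240-202=86$ at $r$. If $r$ has type $(2,1)$, it yields at least $94-8$. If it is a bowtie in one of the unshared triples, it loses its whole weight of $120\ge86+28$. Otherwise it is a bowtie that falls to type $(1,1)$, yielding $76$. After we eliminate $y$, the neighbor of $r$ has degree at least three, and eliminating $r$ yields $14$ more.

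\subsection{The remaining vertices of degree four}

Every big vertex now has type $(4,0)$, and every big neighbor of a vertex of $A$ is in $A$. Let $J$ be the set of vertices $z\in A$ that have a light neighbor, and call this neighbor $\ell(z)$.

\ourcase{$A$ is empty} Mark all islands, obtaining an instance $H$ of maximum degree at most three. An island has weight $288$ in $G$ and accounts for at most $24$ of the discounts, and it contributes $264$ to $\nu(H)$. Hence $\nu(H)\le\mu(G)$, and Lemma~\ref{lem:three} shows that $G$ is no counterexample.

\ourcase{$A$ is nonempty and $J$ is empty} Then $G$ is a triangle-free 4-regular graph. A deletion yields $96+4\cdot38=248$, so $264\,\tau(G)\le\mu(G)+16$. Both $264\,\tau(G)$ and $\mu(G)$ are multiples of $24$, so again $G$ is no counterexample.

\smallskip
Thus $J$ is nonempty. We will find a profitable sequence that deletes one, two, or three of its vertices. Call a light vertex \emph{saturated} if it has three big neighbors. It loses no discount when the first of them turns light.

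\ourcase{Deleting one vertex} When we delete $z\in J$, its three big neighbors turn light and gain a discount of $8$ each. The yield is at least $96+3\cdot38+58-L=268-L$, where $L$ is the discount lost by their light neighbors. So $L\ge8$, and we conclude:
\begin{itemize}
\item[(i)] Every vertex of $J$ has at least two neighbors in $J$. If it has exactly two, then neither of them has a saturated light neighbor.
\end{itemize}

\ourcase{Deleting two vertices} Call distinct $z,z'\in J$ \emph{linked} if $\ell(z)=\ell(z')$, or if $\ell(z)$ and $\ell(z')$ are adjacent and both have type $(2,1)$. A vertex $z$ is linked to at most two others, and to at most one if $\ell(z)$ is not saturated.

Let $z,z'\in J$ have $c\ge1$ common neighbors in $A$. Let $P$ be the set of the $6-2c$ vertices of $A$ adjacent to exactly one of them. For $v\in P$, let $k_v$ count the neighbors of $v$ in $A\setminus(P\cup\{z,z'\})$. Delete $z$ and $z'$ and eliminate their common neighbors in $A$. Because $A$ meets no triangle, these common neighbors are adjacent neither to each other nor to $P$. A light neighbor of one of them therefore receives a big neighbor in its place and keeps its discount. The yield is at least
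\begin{equation}\label{eq:pair}
372+36c+\sum_{v\in P}g(k_v)-L+\lambda .
\end{equation}
Here $L\le4|P\cap J|$ is the discount lost by the light neighbors of $P$, and $\lambda$ is the yield from $\ell(z)$ and $\ell(z')$, which we treat last.

If $z$ and $z'$ are not linked, we clear both light vertices, starting with one of type $(3,0)$ if there is one. This gives $\lambda\ge116$. If they are linked through type $(2,1)$, the two hits give $\lambda\ge84$. If they share a light neighbor of type $(3,0)$, it yields $58$, and eliminating it hits its third neighbor $w$. Then $\lambda\ge76$. Moreover $\lambda\ge84$, unless $w$ is still big and its other three edges now lead to light vertices.

For $c=3$, the bound \eqref{eq:pair} exceeds $528$. So $c=3$ never occurs. For $c=2$, the quantity $\sum g(k_v)-L$ is nonnegative, and it is at least $8$ if the two vertices of $P$ are non-adjacent. Hence \eqref{eq:pair} is at least $528$ unless those two vertices are adjacent and $w$ is as just described. The three big neighbors of $w$ in $G$ must then be the two common neighbors and one vertex of $P$. But then $w\in J$ has three common neighbors in $A$ with $z$ or with $z'$, which we have excluded. So $c=2$ never occurs either.

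Now let $c=1$, and suppose that $z$ and $z'$ are not linked. A vertex of $P$ has at most two neighbors in $P$, and by the last paragraph at most one if it is in $J$. Hence every $k_v\ge1$. The bound \eqref{eq:pair} is at least $524+\sum g(k_v)-L$, which is below $528$ only if $L=16$ and every $k_v=1$. We have shown:
\begin{itemize}
\item[(ii)] The graph $G[J]$ has no cycle of length less than five.
\item[(iii)] Let $zxz'$ be a path in $G[J]$ whose ends are not linked. Then the two big neighbors of $z$ other than $x$ are joined by a perfect matching to those of $z'$. All four belong to $J$, and none has a saturated light neighbor.
\end{itemize}

Suppose that $z$ has degree two in $G[J]$. By (iii), every vertex at distance two from $z$ in $G[J]$ is linked to $z$. By (i) and (ii) there are at least two such vertices. So there are exactly two, $\ell(z)$ is saturated, and the neighbors of $z$ in $G[J]$ have degree two. This contradicts (i) at those neighbors. Hence $G[J]$ is cubic.

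Each $z\in J$ now has six vertices at distance two in $G[J]$. At least four of them are not linked to $z$, and these are reached through at least two different neighbors. By (iii), no big neighbor of $z$ has a saturated light neighbor. As $z$ was arbitrary, no vertex of $J$ has one. So each vertex of $J$ is linked to at most one other.

\ourcase{Deleting three vertices} Fix $z\in J$, and let $D$ be the set of six vertices at distance two from it in $G[J]$. Choose five members of $D$ that are not linked to $z$. By (iii), each has two neighbors in $D$. No member of $D$ has more than two neighbors in $D$, so at least four members of $D$ are adjacent to two of the chosen vertices. By (ii) this gives four different pairs of chosen vertices, of which at most two are linked. Let $z',z''$ be one of the other pairs.

The vertices $z,z',z''$ alternate around a hexagon, and their light neighbors are distinct. Delete them, and eliminate the other three vertices of the hexagon. By (ii), three further big vertices are hit once each. The light neighbors of these six vertices lose at most $24$ in discounts. The yield so far is at least $6\cdot96+3\cdot30-24=642$.

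It remains to hit $\ell(z)$, $\ell(z')$, and $\ell(z'')$. One of type $(3,0)$ yields $58$. One of type $(2,1)$ can be cleared for $58$ if its other neighbor is not among the three, and it yields $46$ otherwise. At most two are of this last kind, so the three yield at least $150$. (If one of these eliminations lowers a degree, it yields at least $44$, and $3\cdot42+44>150$.) The total is at least $792=3\cdot264$, so the sequence is profitable. This contradiction proves Lemma~\ref{lem:four}.

\section{Large induced planar graphs in general}\label{sec:five}

To prove Theorem~\ref{thm:main}, we show that every instance can be brought down to maximum degree four at no net loss. From here on, yields refer to $\omega$. The discounts are collected only at the end.

We will need to work on one part of an instance separately from the rest. For this purpose we allow some vertices of degree at most one to be declared \emph{pins}. A pin may not be deleted or eliminated, and it counts as big. Its weight is $0$ if it is isolated, $30$ if it lies in an edge, and $54$ if it lies in a triple. It is still true that no reduction increases $\omega$.

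A \emph{move} is a deletion, a reduction, or the removal of a good component that has no pins. The \emph{gain} of a sequence of moves with $d$ deletions is its yield minus $264d$. Define the \emph{surplus}
\[
s(G)=\max\bigl(\omega(G)-264d-\mu(H)\bigr),
\]
where the maximum is over all sequences of moves, possibly empty, that take $G$ to an instance $H$ of maximum degree at most four, and $d$ counts the deletions. If a sequence of gain $\gamma$ takes $G$ to $G'$, then $s(G)\ge\gamma+s(G')$. The surplus of an instance is at least the sum of the surpluses of its components. If $G$ has no pins, then
\begin{equation}\label{eq:surplus}
s(G)=\omega(G)-264\,\tau(G).
\end{equation}
Here ``$\le$'' follows from Lemmas~\ref{lem:safe} and~\ref{lem:four}, and ``$\ge$'' follows by deleting an optimal set and removing all remaining components.

\begin{lemma}\label{lem:five}
Every instance $G$, with or without pins, has $s(G)\ge0$.
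\end{lemma}

Let $G$ be a least counterexample. It is connected and admits no reduction or other profitable sequence. It has a vertex of degree at least five, because $\mu\le\omega$. Every hit caused by a deletion yields at least $24$, and an edge hit on a light vertex yields at least $50$. So no vertex has $p+2q\ge6$. Also, no vertex of weight $120$ has a light neighbor, since its deletion would yield at least $120+50+4\cdot24=266$. The set $Q$ of vertices of degree five is nonempty, and all of its members have type $(5,0)$.

\subsection{Separating the vertices of degree five}

Let $B$ be the set of vertices outside $Q$ that have a neighbor in $Q$. All of them are big. Suppose that $y\in B$ has, besides a neighbor $x\in Q$, a second neighbor $x'$ of weight $120$. Then $x$ and $x'$ are neither neighbors nor mates, and we delete both. If $y$ has type $(4,0)$, it yields $96$. Otherwise it has type $(3,1)$ and we also eliminate it. This trades its weight of $120$ for an increase of $24$ at its third neighbor, which is big. The other eight hits yield at least $24$ each, for a profitable total of $240+96+192=528$.

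So every $y\in B$ has exactly one neighbor of weight $120$. If $y$ has type $(3,1)$, then its other two neighbors are big and lie outside $Q$. They also lie outside $B$, because $y$ itself has weight $120$.

Let $I$ be the instance on $Q\cup B$ formed by the edges that meet $Q$, with all of $B$ declared pins. Suppose that $I$ is smaller than $G$. Take a sequence of moves from $I$ to an instance $I'$ that shows $s(I)\ge0$. The same moves can be made in $G$, and they lead to an instance $H$ of maximum degree at most four. Consider a vertex $y\in B$ that is not a pin of $G$.
\begin{itemize}
\item If $y$ lies in an edge or triple of $I'$, then it is still big in $H$. Its weight has changed by the same amount as that of the pin, namely $0$ or $+24$.
\item If $y$ is isolated in $I'$, then the pin has lost $30$. In $H$, the vertex $y$ has lost $30$ if its type was $(4,0)$, and $32$ if it was a bowtie. If its type was $(3,1)$, it has lost $26$ and gained a discount of $8$.
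\end{itemize}
All discounts of $I'$ are also present in $H$. Hence $\omega(G)-\mu(H)\ge\omega(I)-\mu(I')$, and $s(G)\ge0$, a contradiction.

Therefore $G=I$. That is, $G$ is a connected, triangle-free, simple graph in which every vertex is a pin or has degree five.

\subsection{Chains of paired deletions}

A first deletion in $G$ may have gain as low as $-24$. The next lemma recovers most of this loss. Call an instance \emph{plain} if it is a simple graph, smaller than $G$, in which all vertices other than pins have degree three, four, or five. Call it \emph{active} if, in addition, its vertices of degree five induce a triangle-free graph, and some vertex of degree four has two non-adjacent neighbors of degree five.

\begin{lemma}\label{lem:active}
Every active instance has surplus at least $18$.
\end{lemma}

\begin{proof}
Let $H$ be a least counterexample. All instances smaller than $G$ have nonnegative surplus, so no sequence of moves in $H$ has gain $18$ or more. In any plain instance, deleting a vertex of degree five that has a neighbor of degree three gains at least $120+66+4\cdot24-264=18$. We call this a \emph{finishing move}. There is none in $H$.

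In this proof, $Q$ denotes the set of vertices of degree five in $H$, and $N(X)$ denotes the set of neighbors of $X$ \emph{in $Q$}. Delete an independent set $X\subseteq Q$. Suppose that this leaves $n_i$ vertices of degree $i$ other than pins, and that $n_0=0$. The last condition is automatic if $|X|\le3$. Successive hits yield $24,30,66,0$ on a vertex of degree five, and $30,66,0$ on a vertex of degree four. A hit on a pin yields $30$. Counting $30$ for every hit and correcting by these values shows that the gain is $6f(X)$, where
\begin{equation}\label{eq:gain}
f(X)=|X|-|N(X)|+6n_2+n_1 .
\end{equation}
Hence $f(X)\le2$.

Let $y$ have degree four, let $x,x'\in Q$ be non-adjacent neighbors of $y$, and let $a,b$ be its other two neighbors. Put $S=N(x)$ and $S'=N(x')$. Each has at most four members, so deleting $x$ and $x'$ has nonnegative gain. Since $f(\{x,x'\})\le2$, we have
\begin{equation}\label{eq:six}
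|S\cup S'|\ge6,
\end{equation}
and $y$ is the only vertex left with degree two. Eliminate $y$, creating an edge $ab$, and call the result $H'$. This edge is not parallel to another, since simplification would then gain at least $48$. So $H'$ is plain. Every $z\in S\cap S'$ has
\begin{equation}\label{eq:common}
N(z)=\{x,x'\},
\end{equation}
because a third neighbor in $Q$ would keep degree five in $H'$ and allow a finishing move. Statements \eqref{eq:six} and \eqref{eq:common} hold for every choice of $y,x,x'$.

We claim that $x$ and $x'$ can be chosen so that, if $a$ and $b$ both have degree five in $H'$, they have no common neighbor in $Q$. If not, the four neighbors of $y$ are pairwise non-adjacent members of $Q$, and every two of them have a common neighbor in $Q$. Let $X$ consist of one common neighbor of $x$ with each of $x',a,b$. By \eqref{eq:common}, $|X|=3$ and $|N(X)|=4$. Then $f(X)\ge5$, which proves the claim.

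With this choice, the vertices of degree five in $H'$ induce a triangle-free graph. Since $s(H')\le s(H)<18$, the instance $H'$ is not active. Call a member of $Q\setminus(S\cup S'\cup\{x,x'\})$ \emph{outer}. A vertex in exactly one of $S$ and $S'$ has degree four in $H'$, and its outer neighbors are pairwise non-adjacent there. So it has at most one outer neighbor. We may assume that $|S|\le|S'|$. By \eqref{eq:six}, the following cases are exhaustive.

\ourcase{$|S|\le3$} Let $X$ consist of $x$ and three members of $S'\setminus S$. Then $N(X)$ consists of $S$, $x'$, and at most three outer vertices. No vertex of degree four is adjacent to both $x$ and another $z\in X$, since $|N(\{x,z\})|\le5$ would contradict \eqref{eq:six}. So $n_0=0$. As $x'$ is left with degree two, $f(X)\ge4-7+6=3$.

\ourcase{$|S|=4$ and $|S\cap S'|=2$} Let $X$ consist of $S\cap S'$ and one more member of $S$. Then $N(X)$ contains only $x$, $x'$, members of $S'\setminus S$, and at most one outer vertex. So $f(X)\ge3-5+6=4$.

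\ourcase{$|S|=4$ and $|S\cap S'|\le1$} Again let $X$ consist of $x$ and three members of $S'\setminus S$. The only neighbor of $x$ with degree four is $y$, which is adjacent to $x'\notin X$, so $n_0=0$. Now $f(X)\ge4-8+6=2$, and equality must hold. Thus $x'$ is the only vertex, apart from pins, that is left with degree less than three.

If $S\cap S'$ is empty, choose $X$ so that the fourth member $z$ of $S'$ is not adjacent to $y$. Deleting $X$ and eliminating $x'$ then gives a plain instance in which $z$ has degree five and its new neighbor $y$ has degree three. This allows a finishing move.

If $|S\cap S'|=1$, then equality shows that each member of $S$ has at most one neighbor in $S'\setminus S$. Let $X'$ consist of $S\cap S'$ and two more members of $S$. Then $N(X')$ contains $x$, $x'$, at most two members of $S'\setminus S$, at most two outer vertices, and nothing else. So $f(X')\ge3-6+6=3$.

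\smallskip
Every case gives a contradiction.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:five}.} We return to the least counterexample $G$ and its set $Q$ of vertices of degree five. We keep the notation $N$ for neighbors in $Q$. Formula \eqref{eq:gain} applies to $G$ as well, so deleting $u\in Q$ gains $6(1-|N(u)|)$. Hence $|N(u)|\ge2$ for all $u\in Q$.

Suppose that some $y\in Q$ has $|N(y)|\ge3$. For each $u\in N(y)$ the instance $G-u$ is active, so Lemma~\ref{lem:active} gives
\[
s(G)\ge24-6|N(u)|.
\]
This forces $|N(u)|=5$. Repeating the argument at $u$ and using connectivity, we find that $G$ is 5-regular and has no pins. By \eqref{eq:surplus}, $s(G)$ is then a multiple of $24$. As $s(G)\ge-6$, it is nonnegative.

So every $y\in Q$ has $|N(y)|=2$. Choose one such $y$ and delete its two neighbors in $Q$. By \eqref{eq:gain} the gain is at least $-6$. Now $y$ and its three pins form a component in which $y$ has a discount of $8$. That component has surplus at least $8$, and all other components have nonnegative surplus. Hence $s(G)\ge2$, a final contradiction.\qed

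\paragraph{Proof of Theorem~\ref{thm:main}.} In a graph, a vertex of degree $d$ has weight at most $24d$. By Lemma~\ref{lem:five} and \eqref{eq:surplus},
\[
264\,\tau(G)\le\omega(G)\le48m,
\]
so $\tau(G)\le2m/11$.\qed

\end{document}
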